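# Exact Limits for ECC Media with Anisotropic Exchange: M-H Loops and Energy Barriers

Claude

*Autonomous unpublished manuscript*

**Exact results are derived for the effect of anisotropic exchange on the M-H loops and energy barriers of exchange coupled composite (ECC) recording media. The usual figure of merit $\xi$ is 1 for a single-domain grain and 2 for the dual layer of Victora and Shen, and its limit of 4 has been approached through continuous grading. A stack with anisotropic interlayer exchange is constructed whose loop is exactly square for any number of layers. For two coherently rotating layers, the largest $\xi$ over all anisotropies and ferromagnetic couplings is shown to be $1+2f$, where $f$ is the larger moment fraction. This tends to 3 and is attained only with Ising-like coupling, whereas isotropic exchange cannot exceed 2.4. Three layers give at least $4-4\epsilon$ when the two thin layers each carry a fraction $\epsilon$ of the moment. No stack whose layers all carry at least this fraction can exceed $4-2\epsilon$.**

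## I. Introduction

A recording grain must have a large energy barrier $\Delta$ and must still reverse in the available head field. The compromise is measured by $\xi=2\Delta/(\mu H_s)$, where $\mu$ is $\mu_0$ times the grain moment and $H_s$ is the field needed for reversal. A Stoner-Wohlfarth grain has $\xi=1$. Victora and Shen [1] reached $\xi=2$ by coupling a soft region to a hard one, and Suess [2] obtained further gains by grading the anisotropy. Lu, Visscher and Butler [3] proved that $\xi\le4$. Quadratic grading approaches this limit when the domain wall is much thinner than the grain, and their computed example gives 3.23. These developments are reviewed in [4], and the dual layer has since been optimized at finite sweep rates [5]. All of these studies take the exchange to be isotropic.

Plumer, Rogers and Meloche [6] pointed out that hexagonal symmetry allows the $zz$ part of the exchange to differ from the transverse part by a factor $m$. In their simulations, $m>1$ between grains raised the easy-axis coercivity and lowered the in-plane slope, and $m=5$ improved the fit to the ECC data of Wang *et al.* [7]. They estimated an advantage of about 20% for the ECC structure. The coupling between layers was held at $m=1$, with other values left open.

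That open case is treated here analytically. The effects of $m$ on single-layer loops are established first. An exactly solvable ECC stack is then given, followed by upper bounds which show that it contains the best possible dual layer and that three layers are nearly as good as any number.

## II. Micromagnetic Model

Each element (a grain, or one layer of a grain) rotates coherently. Its unit magnetization has easy-axis component $z_i=\cos\theta_i$ and transverse part $\mathbf t_i$, with $x_i=|\mathbf t_i|=\sin\theta_i$. In a field $H$ along $-\mathbf z$,

$$E=-\sum_iK_iz_i^2-\sum_{\langle ij\rangle}\left(a_{ij}z_iz_j+b_{ij}\,\mathbf t_i\cdot\mathbf t_j\right)+H\sum_i\mu_iz_i .\tag{1}$$

Here $\mu_i>0$, $\mu=\sum_i\mu_i$, and the anisotropy energies $K_i$ include shape anisotropy and may have either sign. The couplings satisfy $a,b\ge0$, with $m=a/b$. The Ising limit $b=0$ is written $m=\infty$. The uniform states $z_i=1$ and $z_i=-1$ are denoted by $\uparrow$ and $\downarrow$, and $E_0$ is the energy at $H=0$.

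An ECC grain is a stack of $N$ layers, with couplings $a_i,b_i$ between layers $i$ and $i+1$. Rotating layers $1,\dots,i$ together about $\mathbf z$ changes only bond $i$. The $\mathbf t_i$ can therefore be brought parallel without raising the energy. For such *aligned* states $E$ is a function of the $z_i$ alone, and a local minimum of this function is a local minimum of (1).

The barrier $\Delta$ is the infimum, over continuous paths from $\uparrow$ to $\downarrow$, of the maximum of $E_0-E_0(\uparrow)$. As in [5], $\xi$ is based on the saturation field. At zero temperature we define $H_s$ as the field above which $\downarrow$ is the only local minimum, so that writing succeeds for any damping and history.

One property of (1) is used repeatedly. For aligned states with all $z_i$ of one sign, the variables $u_i=z_i^2$ give

$$E_0=-\sum_iK_iu_i-\sum_{\langle ij\rangle}\left[a_{ij}\sqrt{u_iu_j}+b_{ij}\sqrt{(1-u_i)(1-u_j)}\right].\tag{2}$$

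This is *convex* in $u$, since the geometric mean is concave. The same change of variable is familiar from density-functional theory [8].

## III. Single-Layer M-H Loops

Consider a film described by (1), with arbitrary grain-to-grain variations in $K_i$, $\mu_i$, $a_{ij}$ and $b_{ij}$, for which $\uparrow$ is a strict local minimum at $H=0$. Raising $a_{ij}$ by $\delta a$ adds $\delta a(x_i^2+x_j^2)/2$ to the second-order energy about $\uparrow$. The easy-axis nucleation field therefore cannot decrease.

For an in-plane field $H>0$, replacing each vector by the aligned vector $(x_i,0,|z_i|)$ does not raise the energy. The Zeeman term is then $-H\sum_i\mu_i\sqrt{1-u_i}$, which makes the energy strictly convex in $u$. Its minimum is unique, varies continuously with $H$, and tends to $\uparrow$ as $H\to0$. The in-plane curve starting from perpendicular remanence is thus a single-valued branch through the origin, for every $m$.

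*This curve is lowered, or unchanged, at every field when any $a_{ij}$ is raised.* The proof is the lattice argument of Topkis [9]. Let $z$ and $z'$ minimize the energies $E$ and $E'$ before and after the change, and let $z^+$ and $z^-$ be their componentwise maximum and minimum. Each coupling is minus a product of two increasing, or two decreasing, functions of the $z_i$. Hence

$$E(z^+)+E(z^-)\le E(z)+E(z'),$$

which gives $E(z^+)\le E(z')$. Since $E'-E$ is nonincreasing in each $z_i$, we also have $E'(z^+)\le E'(z')$. Uniqueness gives $z^+=z'$, so $x_i'\le x_i$ for every grain.

The reduced in-plane slope seen in [6] is therefore a general property of anisotropic exchange, at least in the absence of easy-axis dispersion and intergrain magnetostatics.

## IV. An Exactly Solvable ECC Stack

### *A. Choice of Parameters*

Let the moments, a target field $H_0>0$, and $1<m\le\infty$ be given. With $S_i=\mu_1+\dots+\mu_i$ and $S_0=0$, choose

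$$c_i\equiv\sqrt{a_i^2-b_i^2}=S_iH_0,\qquad K_1=\dots=K_{N-1}=0,\qquad K_N=\mu H_0/2 .\tag{3}$$

Only the last layer is hard, and it is the exchange that is graded. Summation by parts of the Zeeman term gives, up to a constant,

$$E=\sum_{i<N}B_i-K_N(1-z_N)^2+(H-H_0)\sum_i\mu_iz_i .\tag{4}$$

Dropping the bond index and using primes for layer $i+1$,

$$B=W+c(z-z'),\qquad W=a(1-zz')-b\,\mathbf t\cdot\mathbf t' .$$

For aligned states,

$$B=2\left[\sqrt{a+c}\,\cos\tfrac{\theta}{2}\sin\tfrac{\theta'}{2}-\sqrt{a-c}\,\sin\tfrac{\theta}{2}\cos\tfrac{\theta'}{2}\right]^2,\tag{5}$$

and misalignment only increases $B$. Equation (5) is the classical form of the bond energy behind the kink ground states of the XXZ chain with boundary fields [10], [11]. Here the applied field takes the place of the boundary fields. The wall energy grows in proportion to the moment swept out, which is also the principle of graded media [2], [3].

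### *B. Easy-Axis Loop*

*The loop of the stack (3) is exactly square, with nucleation, coercive and saturation fields all equal to $H_0$.*

For $H<H_0$, $\uparrow$ is a strict local minimum of (4). This is because $B_i\ge0$, the last term rises quadratically in the angles, and the middle term is quartic.

For $H>H_0$ it must be shown that $\downarrow$ is the only local minimum. If $m=\infty$, then $\partial E/\partial z_1=\mu_1H-c_1z_2>0$, which forces $z_1=-1$. The same argument applies to each layer in turn, ending with $\partial E/\partial z_N=\mu_NH+c_{N-1}-2K_Nz_N>0$. For finite $m$ there are three cases.

*(i) All layers are tilted.* A local minimum is then aligned. For each bond put $p=-\partial B/\partial z$, $p'=\partial B/\partial z'$, $g=p+c$ and $L=bx'/x$. Then $Lz=az'-g$ and $Lx=bx'$, from which

$$p'+c=\frac{ag-c^2z'}{L},\qquad (ag-c^2z')^2-c^2L^2=b^2(g^2-c^2).\tag{6}$$

Thus $p>0$ implies $p'>0$. Equilibrium of the soft layers requires $p_1=(H-H_0)\mu_1$ and $p_i=p'_{i-1}+(H-H_0)\mu_i$, so all of these quantities are positive. It follows that

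$$\partial E/\partial z_N=p'_{N-1}+2K_N(1-z_N)+(H-H_0)\mu_N>0,$$

and the hard layer is not in equilibrium.

*(ii) Some layers are tilted and some are not.* An untilted layer $i$ then has a tilted neighbor. Its equilibrium requires two nonzero transverse fields that cancel, $b_{i-1}\mathbf t_{i-1}+b_i\mathbf t_{i+1}=0$. An arbitrarily small rotation of layers $1,\dots,i-1$ about $\mathbf z$ spoils the cancellation at no cost in energy. This cannot happen at a local minimum.

*(iii) No layer is tilted, and some point up.* Tilt the up layers slightly, in ratios that keep (5) zero between adjacent up layers. A bond between an up layer, with component $z$, and a down layer has $B=(a\pm c)(1+z)$, which does not increase. The middle term of (4) does not increase either, and the last term strictly decreases.

Only $\downarrow$ remains, as claimed.

### *C. Energy Barrier*

In zero field, $E_0-E_0(\uparrow)=\sum_iW_i+K_Nx_N^2$. Define

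$$\gamma_1=0,\qquad\gamma_{i+1}=\gamma_i+a_i-\sqrt{\gamma_i^2+b_i^2}.\tag{7}$$

The right side is nondecreasing in $\gamma_i$ and equals $c_i$ at $\gamma_i=c_i$. Since the $c_i$ increase, $0\le\gamma_i\le c_i$ for $i<N$. We claim that

$$\sum_{j<i}W_j\ge\gamma_i(1-|z_i|).\tag{8}$$

For the inductive step, the Cauchy-Schwarz inequality gives

$$\gamma(1-|z|)+W\ge\gamma+a-\rho(|z'|),\qquad\rho(s)=\sqrt{(\gamma+as)^2+b^2(1-s^2)}.$$

The second derivative of $\rho$ is $b^2(c^2-\gamma^2)/\rho^3\ge0$. So $\rho$ lies below its chord on $[0,1]$, and this is (8) for $i+1$.

Now let $\gamma,a,b$ refer to index $N-1$, and put $z=z_{N-1}$, $z'=z_N$ and $\eta=\gamma/a\le1$. By (8),

$$E_0-E_0(\uparrow)\ge\gamma(1-|z|)+a(1-zz')-bx'+K_Nx'^2 .$$

Every path from $\uparrow$ to $\downarrow$ meets the broken line through the points $(z,z')=(-1,\eta),(0,\eta),(0,-\eta),(1,-\eta)$. On this line $\gamma|z|+azz'=0$ and $|z'|\le\eta$. Therefore

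$$\Delta\ge\gamma+a+\min_{\sqrt{1-\eta^2}\le s\le1}\left(K_Ns^2-bs\right).\tag{9}$$

For $N=2$ this reads $\Delta\ge K_2+a-b$, and (12) below shows that equality holds. Hence

$$\xi=1+2\,\frac{\mu_1}{\mu}\sqrt{\frac{m-1}{m+1}}\qquad(N=2).\tag{10}$$

For $m=\infty$, (7) gives $\gamma_{i+1}=c_i$. If the last two layers each have moment $\epsilon\mu$, then (9) yields

$$\xi\ge4-6\epsilon+\frac{\epsilon(2-3\epsilon)}{(1-\epsilon)^2}\ge4-4\epsilon .\tag{11}$$

This is available with only three layers.

## V. Limits for the Dual Layer

Let $N=2$ with arbitrary $K_1,K_2$ and $a,b\ge0$, and let $f=\max(\mu_1,\mu_2)/\mu$. Consider the straight segment in $u$ from $\uparrow$ to the aligned in-plane state, followed by its mirror image. Convexity of (2) along this path gives

$$\Delta\le\max(D,0),\qquad D=K_1+K_2+a-b.\tag{12}$$

Put $h_i=\mu_iH$ and $A_i=2K_i+a-b-h_i$, and label the layers so that $A_1\le A_2$. The second-order energy about $\uparrow$ has the matrix

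$$\begin{pmatrix}A_1+b&-b\\-b&A_2+b\end{pmatrix}.\tag{13}$$

### *A. Arbitrary Exchange Anisotropy*

*Every dual layer with $\Delta>0$ satisfies*

$$\xi\le1+2f,\tag{14}$$

*and equality requires $b=0$.* By (10), equality is attained by the stack (3) with $m=\infty$ and the larger moment in the soft layer.

Since $A_1+A_2=2D-\mu H$, it suffices to find a local minimum other than $\downarrow$ whenever $A_1+A_2>2\max(h_1,h_2)$. Choose the energy unit so that $A_1+A_2=2$, and hence $h_1,h_2<1$. If (13) is positive definite, $\uparrow$ is such a minimum. Otherwise its determinant $A_1A_2+2b$ is not positive, so that

$$A_1=-n,\qquad A_2=n+2,\qquad n\ge0,\qquad b\le\bar b\equiv n(n+2)/2 .$$

The method is to find a region in which the hard layer is trapped. Define $w\in[1/\sqrt3,1)$ by

$$n(1-w)=y,\qquad y\equiv(3w^2-1)/2 .$$

There is one such $w$, because $y/(1-w)$ increases from 0 to $\infty$ on this interval. Note that $0\le y\le w$. Let $R$ be the part of the $(z_1,z_2)$ square with $z_2\ge0$ and $x_2\le wx_1$. Its lower boundary $\Gamma$ is the arc $z_2=\sqrt{1-w^2+w^2z_1^2}$, which joins $(-1,1)$ to $(1,1)$.

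On $\Gamma$, the force along the diagonal is

$$\begin{aligned}\Phi&\equiv-\frac{\partial E}{\partial z_1}-\frac{\partial E}{\partial z_2}\\&=-h_1(1-z_1)-h_2(1-z_2)-nz_1+(n+2)z_2-b(1-w)\left(\frac{z_2}{w}-z_1\right).\end{aligned}\tag{15}$$

This expression also defines $\Phi$ at the two ends. Since $z_2\ge|z_1|$, replacing $b$ by $\bar b$ and $h_i$ by 1 gives

$$\Phi\ge Xz_1+Yz_2-2,\tag{16}$$

with strict inequality for $z_1<1$, where

$$X=1-n+\bar b(1-w),\qquad Y=3+n-\bar b(1-w)/w .$$

Substitution gives two positive quantities,

$$U\equiv wY+X=3w+1-y,$$

$$V\equiv(1-w)(wY-X)=(3w-1)(1-w)+y(3w-1-y).$$

On $\Gamma$ we have $(z_2+wz_1)(z_2-wz_1)=1-w^2$. The arithmetic-geometric mean inequality then gives

$$Xz_1+Yz_2=\frac{U(z_2+wz_1)}{2w}+\frac{V(z_2-wz_1)}{2w(1-w)}\ge\frac{\sqrt{(1+w)UV}}{w}.$$

The right side is at least 2, because

$$\begin{aligned}(1+w)UV-4w^2&=y\left\{(1+w)\left[(3w-y)^2+3w^2-4w\right]-4y\right\}\\&\ge y(1-w)(5+4w-3w^2)\ge0 .\end{aligned}\tag{17}$$

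The second line uses the fact that $3w-y$ increases from $\sqrt3$ on the interval. Thus $\Phi>0$ on $\Gamma$ for $z_1<1$.

Let $P$ minimize $E$ over $R$. The slope of $\Gamma$ is less than 1 in magnitude, so the direction $(1,1)$ leads into $R$, and it lowers the energy. Hence $P$ is not an interior point of the arc. If $P$ is not on $\Gamma$ at all, it is the required local minimum.

It remains to treat $P=(\sigma,1)$ with $\sigma=\pm1$. Near this point,

$$E-E(P)=\tfrac12\left(\alpha x_1^2-2bx_1x_2+\beta x_2^2\right)+O(x^4),$$

with $\alpha=2K_1+\sigma(a-h_1)$ and $\beta=2K_2+\sigma a-h_2$. Minimality in $R$ requires $q(r)=\alpha-2br+\beta r^2\ge0$ for $0\le r\le w$.

In both cases $\beta w>b$. For $\sigma=1$ this follows from $\beta=n+2+b$ and $b(1-w)\le(n+2)y/2<(n+2)w$. For $\sigma=-1$, (15) gives $\Phi=(\beta-b/w)-(\alpha-bw)$, so that

$$(1+w^2)(\beta-b/w)=\Phi+q(w)>0 .$$

Consequently $\beta>0$ and $q'(w)>0$. Since $q\ge0$ just below $w$, it follows that $q>0$ for all $r\ge w$. The energy therefore also rises on leaving $P$ outside $R$, so $P$ is a local minimum. This proves (14).

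Finally, suppose that equality holds with $b>0$. At $H=H_s$ the argument above applies with $h_i\le1$. Either (13) is positive definite, or $n>0$. In the second case (17) is strictly positive, so $\Phi$ is bounded away from zero on all of $\Gamma$. Positive definiteness in the first case, and the inequalities $\Phi>0$ and $\beta w>b$ at $\uparrow$ in the second, persist at slightly larger $H$ with the same $w$. This contradicts the definition of $H_s$.

### *B. Isotropic Exchange*

A fair comparison must allow the isotropic dual layer to have any soft-layer anisotropy. *For $a=b=J$ and any $K_1,K_2$,*

$$\xi\le2.4f+\sqrt2\,(1-f)\le2.4 .\tag{18}$$

This is below $1+2f$ for every moment ratio.

Take $H>H_s$. The minimum of $E$ over $\theta_2\le\pi/4$ must lie at $\theta_2=\pi/4$, with $\partial E/\partial\theta_1=0$ and $\partial E/\partial\theta_2\le0$. With $K'=K_2-h_2/\sqrt2$, these conditions give

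$$K'\le J\sin(\theta_1-\pi/4)=h_1x_1-2K_1x_1z_1 .\tag{19}$$

We show that $K_1+K'\le1.2h_1$. For $K_1\le0$, (19) gives the stronger bound $K_1+K'\le h_1$.

Suppose then that $K_1>0$ and $K_1+K'>1.2h_1$. The matrix (13) is not positive definite, so $A_1=2K_1-h_1\le0$, and hence $K'>0$. We also have $J\ge K'$ from (19), and $A_2\ge2K'$. The determinant of (13) now requires

$$2K_1-h_1\le-\frac{JA_2}{J+A_2}\le-\frac{2K'}{3}.$$

Together with the supposition, this gives $K_1<0.15h_1$ and then $K'>1.05h_1$. But $x_1^2(1+z_1^2)\le1$, so (19) and the Cauchy-Schwarz inequality give

$$K'\le\sqrt{h_1^2+4K_1^2}<1.05h_1,$$

a contradiction. Therefore $D\le1.2h_1+h_2/\sqrt2$, and (18) follows from (12) as $H\to H_s$.

## VI. Limit for Any Number of Layers

*Every stack with $\Delta>0$ satisfies*

$$\xi\le4-2\mu_{\min}/\mu,\tag{20}$$

where $\mu_{\min}$ is the smallest layer moment. This sharpens the bound of [3].

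Take $H>H_s$ and $\delta>0$. The connected component of the open set $E<E(\uparrow)+\delta$ that contains $\uparrow$ also contains a local minimum, which must be $\downarrow$. There is thus a path from $\uparrow$ to $\downarrow$ along which

$$E_0-E_0(\uparrow)<H\sum_i\mu_i(1-z_i)+\delta .$$

Follow it to the first point at which all $z_i\le0$. Up to that point some $z_i\ge0$, so the right side is at most $H(2\mu-\mu_{\min})+\delta$. Then align the layers and continue to $\downarrow$ along a straight segment in $u$. By convexity of (2), the same bound holds on this segment. Letting $\delta\to0$ and $H\to H_s$ gives (20).

Among stacks whose layers each carry at least a fraction $\epsilon\le1/3$ of the moment, the best $\xi$ therefore lies between $4-4\epsilon$ and $4-2\epsilon$. The lower value is already reached with three layers. For $N$ equal layers, the best $\xi$ lies between $4-4/N$ and $4-2/N$.

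## VII. Discussion and Conclusion

Table I collects values of the above formulas. With $m=5$, an 80:20 dual layer outperforms every isotropic dual layer with the same moments. In the limit of a thin hard layer, $m=3$ is enough. An 80:10:10 trilayer with $m=5$ exceeds the value 3.23 computed for a continuously graded grain in [3].

TABLE I. Figure of merit $\xi$ from (9), (10), (14), (18) and (20). Moments are listed from soft to hard.

| Moments | Upper bound, $m=1$ | Stack (3), $m=5$ | Stack (3), $m=\infty$ | Upper bound, any $m$ |
|---|---|---|---|---|
| 50:50 | 1.91 | 1.82 | 2 | 2 |
| 80:20 | 2.21 | 2.31 | 2.6 | 2.6 |
| $\mu_2\to0$ | 2.4 | 2.63 | 3 | 3 |
| 80:10:10 | – | ≥ 3.37 | ≥ 3.60 | 3.8 |
| $\mu_2,\mu_3\to0$ | – | ≥ 3.78 | 4 | 4 |

The layers fitted in [6] have $\mu_1/\mu=0.416$. If their anisotropies and coupling are retuned to (3), then (10) gives $\xi=1.68$ at $m=5$ and 1.83 at $m=\infty$. The 20% estimate in [6] was based on the ratio of coercivity to ordering temperature, so it is a different measure of the benefit.

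The origin of the gain is clearest for $b=0$. The energy of the soft layer is then linear in $z_1$, so the Zeeman work is stored at a constant rate throughout its reversal. There is also no transverse coupling to lower the saddle point.

The required anisotropy need not be crystalline. For two stacked layers of square cross section, the mutual demagnetizing tensor is traceless [12], and the magnetostatic coupling has the form $-d(2zz'-\mathbf t\cdot\mathbf t')$ with $d>0$. Dipolar-coupled pairs have been studied in [13]. Adding an isotropic exchange $J$ gives $a=J+2d$ and $b=|J-d|$, where a change of sign in $b$ is absorbed by rotating one layer through $\pi$ about $\mathbf z$. Thus $m\ge5$ for $d/2\le J\le7d/4$, and the Ising limit occurs at $J=d$. The bound (14) accordingly includes magnetostatics within the grain. This route does tie $H_0$ to the magnetization: a point-dipole estimate for two touching cubes gives about a quarter of the hard-layer $M_s$. Higher write fields would need a spacer with intrinsically anisotropic exchange.

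The ECC results concern an isolated grain with coherently rotating layers and a field along the easy axis. A layer thick enough to hold a domain wall counts as several layers. As in graded media, values near the limits need a very hard final layer, here with anisotropy field $H_0\mu/\mu_N$. The upper bounds refer to $H_s$, and fast precessional switching [14] can succeed below this field. The optimum at a fixed finite $m$, and the exact coefficient of $\epsilon$ between 2 and 4, are not determined.

Within this model, anisotropic interlayer exchange raises the limiting figure of merit of a dual layer to exactly 3, and it allows three layers to approach the absolute limit of 4.
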